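# Mutual avoidance and the order of DNA denaturation with interacting loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baiesi, Carlon, Orlandini and Stella (*Eur. Phys. J. B* **29**, 129 (2002)) argued from the entropy of a single loop that two mutually avoiding random walks unbind at a first order transition. We treat the complete Hamiltonian, with any number of interacting loops, by renormalization in $d=4-\varepsilon$. A global analysis of the leading order flow shows that the transition is first order if and only if the strands repel each other. The repulsion may be arbitrarily weak, and each strand may or may not avoid itself. In particular, the continuous transition recently predicted for weak excluded volume does not occur. We compute the loop exponent of mutually avoiding random walks to order $\varepsilon^3$ and obtain $c=2.57(1)$ in three dimensions, where simulations give $2.55(5)$. In four dimensions the transition is first order, although the isolated loop approximation predicts a continuous one.

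## I. Introduction

In the theory of Poland and Scheraga (PS) [1], the order of DNA melting is decided by the distribution $P(l)\sim l^{-c}$ of loop lengths at the transition. For $c>2$ the mean loop length is finite and the fraction of bound pairs jumps. Excluded volume raises $c$ [2,3]. It also couples each loop to all the others, and so destroys the factorization on which the PS theory rests.

We study this problem for the Hamiltonian

$$
\begin{aligned}
H={}&\frac14\sum_{i=1,2}\int_0^N dt\left(\frac{d\vec r_i}{dt}\right)^2+\int_0^N dt\,V\big(\vec r_1(t)-\vec r_2(t)\big)\\
&+g_0\iint dt\,dt'\,\delta\big(\vec r_1(t)-\vec r_2(t')\big)+\frac{s_0}{2}\sum_{i=1,2}\iint dt\,dt'\,\delta\big(\vec r_i(t)-\vec r_i(t')\big),
\end{aligned}\tag{1}
$$

where $V$ is a short range attraction between homologous bases. The case $s_0=0$, $g_0>0$ is the model of Garel, Monthus and Orland (GMO) [4]. The case $s_0=g_0>0$ describes fully self-avoiding (FSA) strands.

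Baiesi *et al.* [5] observed that an isolated GMO loop already has $c>2$ in $d=2,3$, and concluded that the transition is first order. They also embedded a loop in simple networks. For a loop between two bound segments they had no prediction in $d=3$, and they left open how power laws should emerge from Eq. (1) itself. Carlon and Baiesi [6] later revised the two dimensional value. Honchar, von Ferber and Holovatch [7] obtained series for related models, in which the strands of a loop are either fully self-avoiding or transparent to each other. The GMO loop is of neither type.

All these calculations put one loop in a prescribed environment. The environment, however, consists of the very loops whose statistics is sought. A single loop calculation cannot exclude a critical state in which large loops are abundant and the molecule is not a self-avoiding walk (SAW). The closest work that addresses this point is that of Dengler [8], who renormalized a field theory of the FSA model. He found two stable fixed points, and predicted a *continuous* transition for weak repulsion.

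Here we show that two terms have to be added to the flow of Ref. [8], and that they remove its continuous fixed point. We then determine the fate of every trajectory with repulsive couplings, with the following results.

1. The transition of Eq. (1) is first order if and only if $g_0>0$.
2. The loop exponent of the GMO model is

$$
c=2+\frac58\,\varepsilon-\frac{47}{256}\,\varepsilon^2+\frac{105+1608\,\zeta(3)}{4096}\,\varepsilon^3+O(\varepsilon^4).\tag{2}
$$

3. In $d=4$ the GMO model has $P(l)\sim l^{-2}(\ln l)^{-9/4}$.

These are renormalization group results, controlled for small $\varepsilon\ge0$ and couplings in the perturbative domain. Statements about $d=3$ involve the usual extrapolation. We do not claim a mathematical proof for the lattice model.

The flow is derived in Sec. II and analyzed in Sec. III. Section IV gives the exponent and compares it with published simulations. The required star exponent is computed in the Appendix.

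## II. Interacting loops

Let $\omega$ be Laplace conjugate to $N$, measured from the free energy per monomer of two separated strands. We label the strands $1,2$ and the double strand, or duplex, $3$. Their propagators are

$$
G_{1,2}=\frac1{k^2+\alpha\omega},\qquad G_3=\frac1{bk^2+a\omega+\tau},\tag{3}
$$

with $\alpha=a=1$ at the microscopic scale $1/\Lambda$. The parameter $\tau$ increases with temperature.

The duplex line arises from Eq. (1) by summing the repeated action of $V$ over relative momenta larger than $\Lambda$. This sum has a pole near the binding threshold, and its inverse is analytic in $k^2$ and $\omega$, which gives $G_3$. The same device underlies the expansion of resonant quantum gases around four dimensions [9], and the representation is that of Ref. [8].

The duplex opens or closes with amplitude $\lambda$. Suppose that strand $i$ feels a slowly varying potential $U_i$. Since both strands of a loop have the same length $l$, the weight of the loop is

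$$
\begin{aligned}
\Pi&=\frac{\lambda^2}{\alpha^2}\int_q\int_0^\infty dl\;e^{-\omega l-[(k/2+q)^2+(k/2-q)^2+U_1+U_2]\,l/\alpha}\\
&=\frac{\lambda^2}{\alpha}\int_q\frac{1}{2q^2+k^2/2+\alpha\omega+U_1+U_2}.
\end{aligned}\tag{4}
$$

Excluded volume is represented by dotted lines of weight $-v_{ij}$, which join *any* two points of the molecule. They carry momentum but no $\omega$, because the contour positions of their ends are integrated independently. By symmetry there are four couplings, $v_{12}$, $v_{11}$, $v_{13}$ and $v_{33}$. The first two start from $g_0$ and $s_0$. The other two start from nonnegative values, which vanish if $g_0=s_0=0$.

The $v_{ij}$ and $\lambda^2$ have momentum dimension $\varepsilon$. All other interaction vertices are irrelevant near $d=4$. For instance, a quartic vertex whose legs are tied to one contour position has dimension $2-d$.

We eliminate momenta down to $1/R$, with $R=e^x/\Lambda$. For a shell $dx$ one has $\int_q q^{-4}=K\,dx$, where $K=S_dR^\varepsilon/(2\pi)^d$ and $S_d$ is the area of the unit sphere. The dimensionless couplings are

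$$
g=Kv_{12},\quad s=Kv_{11},\quad w=\frac{Kv_{13}}{b},\quad u=\frac{Kv_{33}}{b^2},\quad y=\frac{K\lambda^2}{8\alpha b}.\tag{5}
$$

We write $g_{ij}$ for whichever of $g,s,w,u$ couples species $i$ and $j$. At leading order there are two kinds of graphs.

*A dotted line joins two legs of a vertex.* For legs $i,j$ this multiplies the vertex by $1-g_{ij}\,dx$.

- An insertion of $\omega$ or $\tau$ on a line $i$ has one pair of legs, and acquires $1-g_{ii}\,dx$.
- The vertex $\lambda$ has three pairs, and acquires $1-(g+2w)\,dx$.
- The vertex $v_{ij}$ acquires $1-(g_{ii}+g_{jj}+2g_{ij})\,dx$, from its two ends and from the direct and crossed ladders.

These are the usual graphs of ternary polymer solutions [10].

*The duplex opens a loop with $q$ in the shell.* We expand Eq. (4) and subtract it from $G_3^{-1}$. Apart from a constant, $G_3^{-1}$ increases by

$$
yb\left[k^2+2\alpha\omega+2(U_1+U_2)\right]dx.\tag{6}
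$$

The first two terms renormalize $b$ and $a$. The last one renormalizes the repulsion, since the potentials $U_i$ are produced by the rest of the molecule. A single strand produces $U_1+U_2=v_{11}+v_{12}$. A duplex produces $U_1+U_2=2v_{13}$, and either of two interacting duplexes may open. The contributions are therefore

$$
dv_{13}=2yb\,(v_{11}+v_{12})\,dx,\qquad dv_{33}=8yb\,v_{13}\,dx.\tag{7}
$$

No other graph contributes at this order. In particular, closed lines vanish because $t$ increases along each line, so the duplex never corrects a vertex made of single strands only.

Denoting $d/dx$ by a dot, we have $\dot\alpha=-s\alpha$, $\dot\lambda=-(g+2w)\lambda$ and $\dot b=yb$. The couplings (5) then obey

$$
\begin{aligned}
\dot s&=s(\varepsilon-4s),\\
\dot g&=g(\varepsilon-2g-2s),\\
\dot y&=y(\varepsilon+s-2g-4w-y),\\
\dot w&=w(\varepsilon-s-u-2w-y)+2y(g+s),\\
\dot u&=u(\varepsilon-4u-2y)+8yw.
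\end{aligned}\tag{8}
$$

For $g=s$, and without the last terms in $\dot w$ and $\dot u$, these are Eqs. (15) and (19)–(21) of Ref. [8]. The variables used there are $u_\varphi=s/2$, $u_{\varphi\psi}=w/2$, $u_\psi=u/2$ and $\lambda_R^2=4y$. The continuous fixed point found there has $y=3\varepsilon/4$, $g=s=\varepsilon/4$ and $w=u=0$. It describes a duplex that is transparent although it keeps opening into repelling strands. Equation (8) gives $\dot w=3\varepsilon^2/4$ at this point, so it is not a fixed point.

The two new terms can be checked independently. Without excluded volume the flow reaches $y=\varepsilon$, with $b/a=1/2$. Switching on a small $g$ there, one finds the growing solution $(g,w,u)\propto(1,2,8)\,e^{\varepsilon x}$. Per unit contour length this means $v_{13}/a=v_{12}$ and $v_{33}/a^2=2v_{12}$. These are exactly the values required by the fact that a base pair contains one monomer of each strand.

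We still need the order parameter $\theta$, the fraction of the length that is in the duplex state. The transition occurs at the value $\tau_c$ for which the duplex is critical at $\omega=0$. Nearby, its running mass is $a\omega+z(\tau-\tau_c)$, where

$$
\dot z=-uz,\qquad z(0)=1,\qquad \dot a=-ua+2yb\alpha .
$$

Set $m=a/z$. Then

$$
\dot m=\frac{2yb\alpha}{z}=\frac{K\lambda^2}{4z},\qquad \frac{d\ln\dot m}{dx}=\varepsilon-2g-4w+u.\tag{9}
$$

The free energy is given by the value of $\omega$ at which the partition function is singular. For $\omega>0$ the strands become massive at a scale $x^*$ where $\alpha\omega R^2\approx1$, and no larger loops open. What remains is a single chain, which is singular when its mass vanishes. Hence

$$
\tau_c-\tau=\omega\left[m(x^*)+O\big(\dot m(x^*)\big)\right].
$$

Since $\theta=-\partial\omega/\partial\tau$, and $x^*\to\infty$ at the transition, the jump of the order parameter is

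$$
\theta_c=1/m(\infty).\tag{10}
$$

The quantity $\dot m\,dx$ is the length stored in loops of radius $R$, per unit length of duplex. Thus $\dot m\propto l^2P(l)$, with $l\sim\alpha R^2$. Equation (10) is the PS criterion, but $P(l)$ now includes the interactions among all loops.

## III. Order of the transition

It suffices to study Eqs. (8) and (9) at $\varepsilon=1$. For $\varepsilon>0$, divide the couplings by $\varepsilon$ and multiply $x$ by $\varepsilon$. For $\varepsilon=0$, multiply the couplings by $1+x$ and use $\ln(1+x)$ as the flow variable. Both substitutions give the same system.

Take $y>0$ and nonnegative $g,s,w,u$ at $x=0$. The variables stay nonnegative. They also stay bounded, as one sees by treating the equations in the order written, since each contains a negative square. The first equation gives $s\to s^*$, with $s^*=0$ if $s_0=0$ and $s^*=1/4$ otherwise.

We first consider $g_0>0$. The second equation gives $g\to\frac12-s^*$, so that $2(g+s)\to1$. The source terms make $w$ and $u$ positive for $x>0$. The third equation gives $\limsup y\le3s^*\le3/4$. For $w\ge3/4$ the fourth then gives

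$$
\dot w\le w(1-2w)+y(1-w)+o(1)\le-\tfrac38+\tfrac3{16}+o(1),
$$

so eventually $w\le3/4$.

Now define

$$
\Phi=\tfrac12\ln y-\ln w+u+2y.\tag{11}
$$

Substituting Eq. (8), the terms in $w$ and in $yw$ cancel, and one finds the identity

$$
\dot\Phi=\tfrac32s-g-\tfrac14-4\left(u-\tfrac14\right)^2+y\left[\tfrac52+2s-4g-2u-\frac{2(g+s)}{w}\right]-2y^2.\tag{12}
$$

For either value of $s^*$, the limit of $\frac32s-g-\frac14$ is at most $-\frac18$, and that of $\frac52+2s-4g$ is at most $2$. With $w\le3/4$ the square bracket is thus at most $\frac23+o(1)$. Therefore

$$
\dot\Phi\le-\tfrac18+\tfrac23y-2y^2+o(1)\le-\tfrac5{72}+o(1).\tag{13}
$$

Since $\frac12\ln y\le\Phi+\ln w$, it follows that $y\to0$ exponentially on every trajectory.

The last two equations in (8) then reduce to logistic equations with vanishing nonnegative sources. They give $u\to1/4$ and $w\to3/8-s^*/2$. Restoring $\varepsilon$, the limits are

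$$
\begin{array}{lll}
s_0=0:\quad &(g,w,u)\to\left(\frac12,\frac38,\frac14\right)\varepsilon,\qquad &\dot m\sim R^{-5\varepsilon/4},\\[4pt]
s_0>0:\quad &(g,w,u)\to\left(\frac14,\frac14,\frac14\right)\varepsilon,\qquad &\dot m\sim R^{-\varepsilon/4}.
\end{array}\tag{14}
$$

In both cases $m(\infty)$ is finite, and the transition is first order. The loop exponents are $c=2+5\varepsilon/8$ for the GMO model and $c=2+\varepsilon/8$ for the FSA model. The latter agrees with Kafri, Mukamel and Peliti [3].

The planes $s=0$, $g=0$ and $y=0$ are invariant to all orders. Inequality (13) holds with a finite margin, and the limits (14) are linearly stable within their models. Terms of higher order therefore cannot alter the conclusion for small $\varepsilon$.

We now turn to $g_0=0$. If also $s_0=0$, then $w=u=0$, and Eq. (9) gives $m(\infty)=\infty$. Let $s_0>0$, and set $\varepsilon=1$ again. Equation (9) can be written as

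$$
\dot m\propto y\,\exp\int^x(y+u-s).
$$

We have $\dot u/u\ge1-4u-2y$ and $\dot s/s=1-4s$, where $u$ is bounded and $s\to1/4$. Integrating these relations shows that $\int^x(u+y/2-s)$ is bounded below. Consequently

$$
\dot m\ge \text{const}\cdot y\,\exp\left(\tfrac12\int^xy\right),
$$

and $m$ diverges unless $\int^\infty y$ is finite. If that integral were finite, $y$ would tend to zero. Then $u,w\to1/4$ and $\dot y/y\to1/4>0$, a contradiction.

Thus $\theta_c=0$ whenever $g_0=0$. This explains why self-avoidance alone gave a continuous transition in the simulations of Ref. [11]. For that model, Eq. (8) has a fixed point at $(y,w,u)\approx(0.201,\,0.262,\,0.408)\,\varepsilon$, where $c\approx2-0.18\,\varepsilon$.

For weak repulsion in the GMO model, $m$ and $g$ both grow as $R^\varepsilon$ until $g$ approaches its fixed point. For $\varepsilon>0$ the jump therefore vanishes linearly, $\theta_c\propto g_0$, as $g_0\to0$.

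In $d=4$ the flow (8) is asymptotically exact. Undoing the change of variables gives

$$
P(l)\sim l^{-2}(\ln l)^{-9/4}\ \ \text{(GMO)},\qquad P(l)\sim l^{-2}(\ln l)^{-5/4}\ \ \text{(FSA)}.\tag{15}
$$

Both distributions have a finite mean. An isolated GMO loop corresponds to putting $w=u=0$ in Eq. (9). This gives $l^{-2}(\ln l)^{-1}$, whose mean is infinite. In four dimensions the PS approximation thus predicts the wrong order.

## IV. The loop exponent

Because $y\to0$, the exponent $c$ is determined to all orders by the theory with $\lambda=0$. Let the probability that two arms of radius $R$ with a common origin avoid each other be $R^{-p}$. We write $p_G$ for two random walks (RWs), $p_U$ for a RW and a SAW, and $p_S=(\gamma-1)/\nu$ for two SAWs. Let $R^{-\chi}$ be the probability that one SAW and two RWs all avoid one another.

A GMO loop has the Gaussian weight $l^{-d/2}$. On scales below $R=l^{1/2}$ each of its ends is a three-arm star, which costs $R^{-\chi}$. On larger scales the loop is invisible. Without the loop, the two duplex arms would have had to avoid each other below $R$, at a cost $R^{-p_S}$. Hence $P(l)\sim l^{-d/2}R^{-2\chi+p_S}$, or

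$$
c=\frac d2+\chi-\frac{p_S}2.\tag{16}
$$

This is the network formula of Refs. [6,7]. Section III shows that it is asymptotically exact for the complete model. Its last term also shows that excluded volume with the rest of the chain need not always raise $c$, since a loop relieves the repulsion between the segments that it separates.

In the Appendix we obtain, with $\zeta\equiv\zeta(3)$,

$$
\chi=\frac54\,\varepsilon-\frac{19}{128}\,\varepsilon^2+\frac{77+672\,\zeta}{2048}\,\varepsilon^3+O(\varepsilon^4).\tag{17}
$$

Together with $p_S$ from Eq. (A1), this gives Eq. (2). Its first order term agrees with Eq. (14).

In $d=2$, conformal invariance gives $\chi=7/3$ and $p_S=11/24$ [6,12], so that $c=3+5/48\approx3.104$. This is the value of Eq. (24) of Ref. [6], where it is quoted as $3+5/32$.

To extrapolate a series $f=f_1\varepsilon+f_2\varepsilon^2+f_3\varepsilon^3$ we use

$$
f\approx f_1\varepsilon+f_2\varepsilon^2\,\frac{1+\rho\varepsilon}{1+\sigma\varepsilon},\qquad \rho-\sigma=f_3/f_2.\tag{18}
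$$

For $f=c-2$, the choice $\rho=0$ is the $[2/1]$ Padé approximant. It gives $c=2.576$ in $d=3$. In $d=2$ it gives $3.136$, within about one percent of the exact value.

Fixing $\rho$ by the exact value in $d=2$ gives $\rho=0.1715$, $\sigma=2.8815$ and $c=2.570$ in $d=3$. Applying the same rule to $\chi$ gives $1.197$. With the known $p_S=0.267$ [13], Eq. (16) then gives $c=2.563$.

We can test the constrained rule on three exponents that are known in $d=3$. For two and three mutually avoiding RWs it gives $0.573$ and $1.437$, against the simulated $0.5744(4)$ and $1.4338(8)$ [14]. For $p_S$ it gives $0.259$, against $0.267$. Taking the largest discrepancy as an estimate of the error, we obtain

$$
c=2.57(1)\qquad(d=3).\tag{19}
$$

**Table I.** Loop exponents of the GMO model. The first two columns of values are the predictions of Ref. [5].

| | Isolated loop | Between segments | Series (2) | Exact | Simulation |
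|---|---|---|---|---|---|
| $d=2$ | 2.25 | 3.44 | 3.14 | 3.104 | 2.95(5) [5], about 3.2 [6] |
| $d=3$ | 2.07 | none | 2.57(1) | unknown | 2.55(5) [5] |

The value (19) agrees with the simulation. It lies well above the FSA value of about $2.1$ [3,7], which accounts for the sharper transition seen in Ref. [5].

The size of the corrections due to other loops can now be estimated. A piece of the molecule of radius $R$ contains $R^{1/\nu}$ monomers. It therefore contains $y\sim R^{1/\nu+2-2c}$ loops of that radius. The exponent is $-3\varepsilon/2$ at leading order, in agreement with Eq. (8). It equals $-1.44$ in $d=3$ and $-23/8$ in $d=2$. The first order fixed point is thus strongly stable against opening loops in both dimensions.

Finally, homologous bases at distance $r$ belong mainly to loops of radius $r$. Their distance distribution is then $P'(r)\sim\dot m/r\sim r^{-\kappa}$, with $\kappa=2c-3$, the scaling relation of Ref. [15]. In $d=3$ we obtain $\kappa=2.14(2)$, while Ref. [5] measured $2.1(1)$.

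## V. Conclusion

We have derived the first order denaturation of the GMO model from its Hamiltonian, without factorizing the partition function or prescribing the surroundings of a loop. The algebraic distributions of loop lengths and base pair distances follow from the same calculation, as asked for in Ref. [5]. The analysis covers self-avoiding strands as well, and it singles out mutual avoidance as the necessary and sufficient ingredient.

The mechanism is that a duplex inherits the repulsion of the strands into which it opens. It then repels the strands of its own loops, and large loops become rare.

The global statement is controlled only near four dimensions. In $d=2,3$ we have established the local stability of the first order fixed point and estimated its exponent, but we have not excluded an additional fixed point at strong coupling.

Such a point would be unusual. In the GMO model, $\dot y=0$ with $y\ne0$ requires $\eta=\varepsilon-2\chi$, where $\eta$ is the anomalous dimension of the duplex and $\chi$ is its three-arm exponent. Now $\chi\ge p_G$, and $p_G>\varepsilon/2$ in $d=2,3$ [16]. The duplex would therefore need $\eta<0$, whereas a SAW has $\eta>0$. Turning this observation into a proof for the lattice model remains an open problem.

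## Appendix

The exponent $\chi$ involves three different species, and is not among the copolymer star exponents of von Ferber and Holovatch [17]. We show that their results nevertheless determine it to third order. In their notation, $p_G=-\eta^G_{11}$, $p_U=-\eta^U_{11}$ and $p_S=-\eta^U_{20}$. Their series give

$$
\begin{aligned}
p_G&=\frac\varepsilon2+\frac{\varepsilon^2}8+\frac{1-3\zeta}{16}\,\varepsilon^3,\\
p_U&=\frac{3\varepsilon}8+\frac{31\varepsilon^2}{256}+\frac{227-924\zeta}{4096}\,\varepsilon^3,\\
p_S&=\frac\varepsilon4+\frac{9\varepsilon^2}{128}+\frac{49-264\zeta}{2048}\,\varepsilon^3.
\end{aligned}\tag{A1}
$$

Consider a three-arm star with arbitrary couplings $g_{ij}$. In minimal subtraction its exponent is a power series in the $g_{ij}$. The coefficients do not depend on $\varepsilon$, and the series is symmetric under permutations of the arms.

If one arm is decoupled from the other two, the series reduces to the pair exponent of those two. After subtracting the three pair exponents, every remaining monomial must therefore couple each arm to another arm.

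The pair exponents have the form $p_{ij}=g_{ij}[1+O(g)]$ and involve only species $i$ and $j$. We may use them in place of the couplings without changing this structure. Here $p_{ii}=p_S$ for a SAW and $p_{ii}=0$ for a RW. The most general expression to third order is then

$$
\begin{aligned}
\chi={}&p_{12}+p_{23}+p_{31}+A\sum p_{ij}p_{ih}+B\sum p_{ij}^2p_{ih}+C\,p_{12}p_{23}p_{31}\\
&+D\sum p_{ii}p_{ij}p_{ih}+E\sum p_{jj}p_{ij}p_{ih}.
\end{aligned}\tag{A2}
$$

The sums run over distinct monomials with $i,j,h$ all different, and contain 3, 6, 3 and 6 terms respectively.

Reference [17] provides five three-arm stars. Inserting Eq. (A1) in Eq. (A2), each of them gives $A=-1$ at order $\varepsilon^2$. At order $\varepsilon^3$ they give the following conditions.

| Star | Exponent from Ref. [17] | Condition |
|---|---|---|
| RW avoided by two independent RWs | $\varepsilon$ | $2B=3\zeta$ |
| Three mutually avoiding RWs | $\frac32\varepsilon-\frac38\varepsilon^2+\frac{3+15\zeta}{16}\varepsilon^3$ | $6B+C=3+12\zeta$ |
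| SAW avoided by two independent RWs | $\frac34\varepsilon+\frac{13}{128}\varepsilon^2+\frac{5-384\zeta}{2048}\varepsilon^3$ | $6B+2D=-1+15\zeta$ |
| Two SAWs and a RW, all avoiding | $\varepsilon-\frac1{64}\varepsilon^2-\frac{17}{1024}\varepsilon^3$ | $38B+6C+8D+20E=9+99\zeta$ |
| Three SAWs, all avoiding | $\frac34\varepsilon+\frac3{128}\varepsilon^2-\frac{69+120\zeta}{2048}\varepsilon^3$ | $6B+C+3D+6E=21\zeta$ |

The first four conditions yield

$$
B=\tfrac32\zeta,\qquad C=3+3\zeta,\qquad D=3\zeta-\tfrac12,\qquad E=-\tfrac14.\tag{A3}
$$

These values also satisfy the fifth condition, which is an independent check.

For the GMO vertex, $p_{12}=p_G$, $p_{13}=p_{23}=p_U$, $p_{33}=p_S$ and $p_{11}=p_{22}=0$. Equation (A2) becomes

$$
\begin{aligned}
\chi={}&(p_G+2p_U)-(p_U^2+2p_Gp_U)+2B\,(p_U^3+p_G^2p_U+p_Gp_U^2)\\
&+C\,p_Gp_U^2+D\,p_Sp_U^2+2E\,p_Sp_Gp_U.
\end{aligned}\tag{A4}
$$

The first order term is $5\varepsilon/4$. The second order term is $(94-132)\,\varepsilon^2/256$. In units of $\varepsilon^3/4096$, the six terms of Eq. (A4) contribute

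$$
710-2616\zeta,\quad -1252,\quad 2664\zeta,\quad 864+864\zeta,\quad -72+432\zeta,\quad -96 .
$$

Their sum is $154+1344\zeta$, which gives Eq. (17).
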